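\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm,braket}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=2cm]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ks}{\ket{s}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\title{Local bases for linear dependencies of stabiliser states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Any two stabiliser decompositions of a quantum state differ by a linear dependency of stabiliser states. De Silva, Yin and Strelchuk showed that the dependencies of $n$-qubit stabiliser states have a basis of linearly dependent triples. However, even a three-term dependency can require $2^{n-1}$ elements of their basis.

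We prove a version of their theorem that does not depend on the number of qubits. Every set of $k$ stabiliser states extends to a set of $2^{O(\sqrt{k\log k})}$ stabiliser states whose dependencies have a triangular basis of triples. The basis can be computed deterministically. As a result, any two decompositions of a state with at most $k$ terms are joined by subexponentially many three-term moves, through decompositions with only $O(k^{3/2}\sqrt{\log k})$ terms.

We also show that, up to a Clifford unitary, a minimal dependency of $k\geq 4$ stabiliser states involves at most $3k-8$ qubits, and that $2k-4$ qubits can be necessary. The proof reduces stabiliser states to spinors in characteristic two. It yields a criterion for a stabiliser decomposition to be the unique shortest one.
\end{abstract}

\section{Introduction and background}

\paragraph{Stabiliser decompositions} A Clifford circuit acting on a superposition of $k$ stabiliser states can be simulated classically in time polynomial in $k$ and the size of the circuit \cite{aaronson,bss}. This motivates the search for good \emph{stabiliser decompositions} of a state. The least number of terms in such a decomposition is the \emph{stabiliser rank}. The least squared $\ell_1$-norm of the coefficients is the \emph{stabiliser extent} $\xi$ \cite{bbc}. Optimising either quantity means moving among the decompositions of a fixed state, which is done by adding linear dependencies.

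\paragraph{Bases of triples} The smallest dependencies have three terms. They were studied by Garc\'ia, Markov and Cross \cite{garcia} and classified by Hu and Khesin \cite{hu}. De Silva, Yin and Strelchuk \cite{dys} proved that the space of all dependencies of $n$-qubit stabiliser states has a triangular basis of triples. They used it to compute the extent of six-qubit states, and proposed searching for short decompositions by adding one triple at a time.

Their basis splits every state all the way down to the computational basis. It therefore expresses a $k$-term dependency using up to $k(2^n-1)$ triples, and we show in Section \ref{sec:dep} that this exponential growth does occur. Simulation is useful when $k$ is much smaller than $2^n$. We therefore ask how many triples are needed to account for the dependencies among $k$ given states, in terms of $k$ alone.

\paragraph{Subsequent work} Hamaguchi et al.\ \cite{hamaguchi} extended computations of the extent to as many as ten qubits by column generation. Liu and Zhou \cite{liu} derived an exponential lower bound on the stabiliser rank of magic states from recent results on the asymptotic spectrum of tensors. Neither result concerns the generation of dependencies.

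Closer to our question are bounds on the extent of a state of stabiliser rank $k$. Kalra and Sinha \cite{kalra} obtained $2^{O(k\log k)}$ using Barnes-Wall lattices, and Sinha and Lovitz \cite{sinha} improved this to $2^{O(\sqrt{k\log k})}$. We use two ideas from the latter work. The first is to merge stabiliser codes of large overlap until the remaining codes are nearly orthogonal. The second is to remove all the states in one code with a single Pauli projection. Sinha and Lovitz average over random projections in order to bound a norm. We arrange the projections into a deterministic tree, whose leaves are linearly independent and whose measurements supply a basis of triples.

\paragraph{Main results} Our contributions are as follows. None of the size bounds depends on the number of qubits.
\begin{enumerate}
\item Every set of $k$ stabiliser states extends to a set of $2^{O(\sqrt{k\log k})}$ stabiliser states whose dependencies have a triangular basis of triples (Theorem \ref{thm:main}). The basis theorem of \cite{dys} is the case of the set of all stabiliser states. Our basis can be computed in time $\mathrm{poly}(n)\,2^{O(\sqrt{k\log k})}$ (Section \ref{sec:comp}).
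\item A minimal dependency of $k\geq4$ states lies in a stabiliser code with at most $3k-8$ logical qubits, and $2k-4$ can be necessary (Theorem \ref{thm:qubits}). Merging codes of large overlap gives the weaker bound $O(k\log k)$. The linear bound comes from a different, algebraic argument.
\item Two decompositions of a state with at most $k$ terms are joined by $2^{O(\sqrt{k\log k})}$ additions of triples, through decompositions with $O(k^{3/2}\sqrt{\log k})$ terms (Theorem \ref{thm:moves}).
\item We give a Kruskal-type criterion certifying that a decomposition is the unique one of minimal length (Corollary \ref{cor:unique}).
\end{enumerate}

\section{Preliminaries}

\paragraph{The stabiliser formalism} A \emph{Pauli} is an operator $i^aZ^{\vec p}X^{\vec q}$ with $\vec p,\vec q\in\Z_2^n$. Its \emph{label} is $(\vec p,\vec q)\in\Z_2^{2n}$. Two Paulis commute or anticommute according to whether the symplectic product
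\[
[(\vec p_1,\vec q_1),(\vec p_2,\vec q_2)]=\vec p_1\cdot\vec q_2-\vec p_2\cdot\vec q_1
\]
of their labels is $0$ or $1$. A \emph{stabiliser state} is a unit vector fixed by $2^n$ Paulis. Its nonzero amplitudes all have modulus $2^{-r/2}$ for some integer $0\leq r\leq n$ \cite{dehaene}. We let $\cS$ contain one representative of each $n$-qubit stabiliser state up to phase. Logarithms are to base two unless written $\ln$.

\paragraph{Codes and nullity} For a nonempty set $A\subseteq\cS$, let $G(A)$ be the abelian group of Paulis that fix every state in $A$. Write $|G(A)|=2^{n-\nu(A)}$. We call $\nu(A)$ the \emph{nullity} of $A$, by analogy with the stabiliser nullity of a single state \cite{beverland}. The vectors fixed by $G(A)$ form the smallest stabiliser code $\cC(A)$ containing $A$. This code has $\nu(A)$ logical qubits, and its projector is
\[
\Pi_A=\frac1{|G(A)|}\sum_{g\in G(A)}g.
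\]
A single Clifford unitary maps every state of $A$ to a $\nu(A)$-qubit state tensored with $\ket{0\cdots0}$. The nullity is monotone under inclusion and vanishes exactly on singletons.

\begin{lemma}\label{lem:overlap}
For nonempty $A,A'\subseteq\cS$, the number $\tr(\Pi_A\Pi_{A'})$ is either $0$ or $2^{\nu(A)+\nu(A')-\nu(A\cup A')}$. It is an upper bound on the squared operator norm $\|\Pi_A\Pi_{A'}\|^2$.
\end{lemma}

\begin{proof}
If some $g\in G(A)$ has $-g\in G(A')$, the two codes are orthogonal. Otherwise, for $g\in G(A)$ and $h\in G(A')$, the trace of $gh$ is $2^n$ when $g=h$ and zero otherwise. Since $G(A)\cap G(A')=G(A\cup A')$, we get $\tr(\Pi_A\Pi_{A'})=2^n|G(A\cup A')|/(|G(A)||G(A')|)$. This trace is the squared Frobenius norm of $\Pi_A\Pi_{A'}$.
\end{proof}

\paragraph{Splitting triples} Suppose that $\ks\in\cS$ is not an eigenvector of the Hermitian Pauli $P$. Then $\ket{s_\pm}=2^{-1/2}(\I\pm P)\ks$ are orthogonal stabiliser states \cite{aaronson}, and
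\begin{equation}\label{eq:split}
\ks-2^{-\frac12}\ket{s_+}-2^{-\frac12}\ket{s_-}=0.
\end{equation}
We call their representatives in $\cS$ the \emph{halves} of $\ks$ under $P$, and we call \eqref{eq:split} a \emph{splitting triple}. The basis of \cite{dys} consists of the splitting triples in which $P$ is $Z$ on the first qubit whose value in $\ks$ is not determined.

\section{The dependencies of a set of states}\label{sec:dep}

Following \cite{dys}, a \emph{stabiliser decomposition} of a vector $\ket\psi$ is a function $\beta:\cS\to\C$ with $\sum_{s}\beta(s)\ks=\ket\psi$. Its \emph{terms} are the states on which it is nonzero. A \emph{dependency} is a decomposition of the zero vector.

\begin{definition}
For $A\subseteq\cS$, the space $\cL(A)$ consists of the dependencies whose terms lie in $A$. A nonzero dependency is \emph{minimal} if every proper subset of its terms is linearly independent.
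\end{definition}

We write $D_{s,P}$ for the dependency \eqref{eq:split}, with the phases of $\ket{s_\pm}$ absorbed into the coefficients.

\begin{definition}
A set $A\subseteq\cS$ is \emph{triangular over} $B\subseteq A$ if $B$ is linearly independent and $A$ can be ordered so that the following holds. For each $\ks\in A\setminus B$ there is a Hermitian Pauli $P_s$ under which $\ks$ has two halves, both of which lie in $A$ and precede $\ks$.
\end{definition}

The next lemma is the argument of \cite[Theorem 3]{dys} in this setting.

\begin{lemma}\label{lem:tri}
If $A$ is triangular over $B$, then $\{D_{s,P_s}:\ks\in A\setminus B\}$ is a basis for $\cL(A)$.
\end{lemma}

\begin{proof}
By induction along the order, $B$ spans every state in $A$. Hence $\dim\cL(A)=|A|-|B|$. The last term of $D_{s,P_s}$ is $\ks$, so these $|A|-|B|$ dependencies are linearly independent.
\end{proof}

In this language, \cite{dys} shows that $\cS$ is triangular over the computational basis. To see the cost of fixing that basis in advance, consider the triple
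\[
\ket+^{\otimes n}-2^{-\frac12}\ket+^{\otimes(n-1)}\ket0-2^{-\frac12}\ket+^{\otimes(n-1)}\ket1=0.
\]
Its expansion in the basis of \cite{dys} is found by splitting all three terms on the first qubit, then on the second, and so on. Each state $\ket{\vec z\,}\ket+$ with $\vec z\in\Z_2^{n-1}$ arises exactly once, from the first term, and must itself be split. The expansion therefore uses at least $2^{n-1}$ basis elements. To avoid this, we let the splittings depend on the states under consideration.

\section{A local basis of triples}\label{sec:main}

For $k\geq2$, put
\[
f(k)=k\exp\left(2\pi\sqrt{\tfrac13k\log(2k)}\right)=2^{O(\sqrt{k\log k})}.
\]

\begin{thm}[Local basis theorem]\label{thm:main}
Let $A\subseteq\cS$ consist of $k\geq2$ states. There are sets $B\subseteq\widehat A\subseteq\cS$ with $A\subseteq\widehat A$ such that:
\begin{enumerate}
\item[(i)] $|B|\leq f(k)$ and $|\widehat A|\leq2kf(k)$;
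\item[(ii)] $\frac12\sum_{b\in B}|c_b|^2\leq\big\|\sum_{b\in B}c_b\ket b\big\|^2\leq2\sum_{b\in B}|c_b|^2$ for all $c\in\C^B$;
\item[(iii)] $\widehat A$ is triangular over $B$. In particular, $\cL(\widehat A)$ has a basis of splitting triples.
\end{enumerate}
\end{thm}

Our strategy is to simplify a set of states repeatedly in one of two ways. Either we separate it into nearly orthogonal parts, or we measure a Pauli that fixes many of its members. The following adaptation of the clustering argument of \cite{sinha} shows that one of these is always possible. Throughout, we set
\[
d=\lceil2\log k\rceil+1\leq2\log(2k),\qquad\epsilon=\frac1{2k}\geq2^{-(d+1)/2}.
\]

\begin{lemma}\label{lem:dich}
Let $Y\subseteq\cS$ with $|Y|\geq2$. At least one of the following holds.
\begin{enumerate}
\item[(a)] $Y$ has a partition into $p\geq2$ nonempty sets $Y_a$ with $\|\Pi_{Y_a}\Pi_{Y_b}\|\leq\epsilon$ for all $a\neq b$.
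\item[(b)] Some Hermitian Pauli $P\notin G(Y)$ commutes with $G(Y)$ and fixes at least $\nu(Y)/(2d)$ states of $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Begin with the partition of $Y$ into singletons. As long as two blocks satisfy
\[
\nu(Y_a\cup Y_b)\leq\nu(Y_a)+\nu(Y_b)+d,
\]
merge them. By induction, every block that appears satisfies $\nu(Y_a)\leq d(|Y_a|-1)$. If the process stops with at least two blocks, Lemma \ref{lem:overlap} gives (a).

Otherwise, consider the first merge that produces a block $Y_a\cup Y_b$ of nullity $\nu(Y)$. Since $\nu(Y)\geq1$, both $Y_a$ and $Y_b$ have nullity less than $\nu(Y)$. Moreover $|Y_a|+|Y_b|\geq\nu(Y)/d$, so we may assume that $|Y_a|\geq\nu(Y)/(2d)$. The abelian group $G(Y_a)$ strictly contains $G(Y)$, and any $P\in G(Y_a)\setminus G(Y)$ gives (b).
\end{proof}

\paragraph{The tree} We build a rooted tree whose nodes are labelled by nonempty subsets of $\cS$. The root is labelled by $A$, and nodes labelled by singletons are leaves. At every other node $Y$, we apply Lemma \ref{lem:dich}.

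In case (a), the node is a \emph{separation} and its children are $Y_1,\ldots,Y_p$. For vectors $v_a\in\cC(Y_a)$, we have
\begin{equation}\label{eq:near}
\left|\Big\|\sum_av_a\Big\|^2-\sum_a\|v_a\|^2\right|\leq\epsilon\sum_{a\neq b}\|v_a\|\|v_b\|\leq(p-1)\epsilon\sum_a\|v_a\|^2.
\end{equation}

In case (b), the node is a \emph{measurement}. Its children $Y_+$ and $Y_-$ consist of the states of $\cS$ proportional to the nonzero vectors $(\I+P)\ks$ and $(\I-P)\ks$ respectively, for $\ks\in Y$. Both children are nonempty because $P$ fixes some but not all of $Y$. For the same reason, neither $P$ nor $-P$ lies in $G(Y)$. The group $G(Y_\pm)$ contains both $G(Y)$ and $\pm P$. Hence $\cC(Y_+)$ is orthogonal to $\cC(Y_-)$, and
\begin{equation}\label{eq:drop}
\nu(Y_\pm)\leq\nu(Y)-1,\qquad|Y_+|\leq|Y|,\qquad|Y_-|\leq|Y|-\frac{\nu(Y)}{2d}.
\end{equation}

In both cases, the code of a child is contained in the code of its parent. Neither $|Y|$ nor $\nu(Y)$ increases along an edge, and at least one of them decreases. So the tree is finite.

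\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\widehat A$ be the union of the labels of all nodes, and let $B$ be the union of the labels of the leaves.

(i) Let $\ell(Y)$ be the number of leaves in the subtree rooted at the node $Y$. Fix $\tau>0$. We claim that
\begin{equation}\label{eq:count}
\ell(Y)\leq|Y|\,e^{2d\tau|Y|}\prod_{j=1}^{\nu(Y)}(1+e^{-\tau j}).
\end{equation}
This holds at a leaf. At a separation it follows by summing over the children, since $\sum_a|Y_a|=|Y|$ and $\nu(Y_a)\leq\nu(Y)$. At a measurement with $\nu(Y)=m$, induction and \eqref{eq:drop} give
\[
\ell(Y_+)+\ell(Y_-)\leq|Y|\left(e^{2d\tau|Y|}+e^{2d\tau|Y|-\tau m}\right)\prod_{j=1}^{m-1}(1+e^{-\tau j}),
\]
which is \eqref{eq:count}. The product is bounded independently of $\nu(Y)$, because
\[
\sum_{j\geq1}\ln(1+e^{-\tau j})\leq\int_0^\infty\ln(1+e^{-\tau x})\,dx=\frac{\pi^2}{12\tau}.
\]
Taking $\tau=\pi/\sqrt{24dk}$ gives $\ell(A)\leq k\exp(\pi\sqrt{2dk/3})\leq f(k)$. Every internal node has at least two children, so there are fewer than $2\ell(A)$ nodes. Each is labelled by at most $k$ states.

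(ii) Let $v=\sum c_b\ket b$, where the sum runs over the leaves of the subtree rooted at $Y$. Then $v\in\cC(Y)$. We claim that
\[
\big(1-(|Y|-1)\epsilon\big)\sum|c_b|^2\leq\|v\|^2\leq e^{(|Y|-1)\epsilon}\sum|c_b|^2.
\]
This holds at a leaf. At a measurement it follows by induction from the orthogonality of $\cC(Y_+)$ and $\cC(Y_-)$. At a separation it follows by induction from \eqref{eq:near}, using $(|Y_a|-1)+(p-1)\leq|Y|-1$ and the inequalities $(1-x)(1-y)\geq1-x-y$ and $1+x\leq e^x$ for $x,y\geq0$. At the root we have $(k-1)\epsilon<\frac12$. Thus distinct leaves carry distinct states, these states are linearly independent, and (ii) holds.

(iii) Define the \emph{depth} of $\ks\in\widehat A$ to be the greatest depth of a node containing it. Let $\ks\in\widehat A\setminus B$, and take a deepest node containing $\ks$. This node is not a leaf, and $\ks$ lies in none of its children. It must therefore be a measurement of a Pauli $P_s$ of which $\ks$ is not an eigenvector. The halves of $\ks$ under $P_s$ lie in the two children, so they have greater depth than $\ks$. Ordering $\widehat A$ by decreasing depth shows that it is triangular over $B$. Lemma \ref{lem:tri} supplies the basis.
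\end{proof}

\section{Explicit computation of local bases}\label{sec:comp}

The construction does not require a list of all stabiliser states or of all Lagrangian subspaces, and it never writes out a vector of $2^n$ amplitudes. We store each state by its check matrix, and fix its phase by making its first nonzero amplitude positive.

To find $G(Y\cup Y')=G(Y)\cap G(Y')$, we first intersect the two spaces of labels by Gaussian elimination. Each label in the intersection belongs to one element of $G(Y)$ and one of $G(Y')$, and these differ by a sign. The sign is a homomorphism, whose kernel is the space of labels of $G(Y\cup Y')$. We can therefore compute nullities, carry out the merges of Lemma \ref{lem:dich}, and select $P$ in time polynomial in $n$ and $k$.

The check matrices of the halves of a state are given by the usual measurement update \cite{aaronson}. The two phases in $D_{s,P}$ are determined by inner products of stabiliser states, which can be computed exactly in polynomial time \cite{bravyigosset}. Repeated states are identified by putting check matrices in reduced row echelon form and sorting them. The tree has fewer than $2f(k)$ nodes, so $\widehat A$, $B$ and the basis of triples are found deterministically in time $\mathrm{poly}(n,k)\,f(k)$.

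\section{The number of qubits in a dependency}\label{sec:qubits}

Call a vanishing sum of nonzero vectors \emph{irreducible} if no nonempty proper subsum vanishes. Every minimal dependency is irreducible. By \eqref{eq:near}, the terms of an irreducible dependency cannot be separated, so the merging process of Lemma \ref{lem:dich} shows that $k$ such terms have nullity $O(k\log k)$. We now determine the correct order of growth.

\begin{thm}\label{thm:qubits}
Let $c_1\ket{s_1}+\cdots+c_k\ket{s_k}=0$ be irreducible, where $k\geq2$ and the states $\ket{s_j}\in\cS$ need not be distinct. Then
\[
\nu(\{\ket{s_1},\ldots,\ket{s_k}\})\leq\max\{2k-4,\,3k-8\}.
\]
For every $k\geq3$, there is a minimal dependency whose $k$ terms have nullity $2k-4$.
\end{thm}

The bound is thus exact for triples and quadruples, which need at most two and four qubits respectively. It is an analogue of the splitting theorem of Lovitz and Petrov for product tensors \cite{lovitzpetrov}, and of a bound of Bastianelli and Picco for linear subspaces in special position \cite{picco}.

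We would like to remove the terms one at a time, each by measuring a generic element of its stabiliser group. Over $\Z_2$ there are too few elements for a generic choice to exist. We therefore first reduce the dependency to characteristic two, where the field of labels can be enlarged.

\paragraph{Reduction to characteristic two} Let $\varpi=1+i$, so that $\Z[i]/(\varpi)=\Z_2$. Let $\Lambda$ be the $\Z[i]$-span of the stabiliser states, of any phase, whose amplitudes lie in $\Z[i,\frac12]$. A Gaussian integer whose norm is a power of two is a unit times a power of $\varpi$. Each nonzero amplitude of such a state is therefore $i^a\varpi^{-r}$ with $0\leq r\leq n$, and so
\[
\Z[i]^{2^n}\subseteq\Lambda\subseteq\varpi^{-n}\Z[i]^{2^n}.
\]
Up to scaling, $\Lambda$ is the Barnes-Wall lattice, whose connection with the stabiliser formalism is well known \cite{nrs,kliuchnikov,kalra}. We prove the facts about it that we need.

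Let $\F$ be the algebraic closure of $\Z_2$, and put
\[
M=\F\otimes_{\Z_2}(\Lambda/\varpi\Lambda),\qquad V=\F^{2n}.
\]
Write $\bar v\in M$ for the image of $v\in\Lambda$. Extend the symplectic product bilinearly to $V$. A subspace $N\subseteq V$ is \emph{isotropic} if $N\subseteq N^\perp$. In that case we put $\mu(N)=n-\dim N\geq0$.

\begin{lemma}\label{lem:gamma}
There are linear operators $\gamma(u)$ on $M$, for $u\in V$, such that:
\begin{enumerate}
\item[(i)] $\gamma(u)^2=0$ and $\gamma(u)\gamma(y)+\gamma(y)\gamma(u)=[u,y]\,\I$;
\item[(ii)] the map $u\mapsto\gamma(u)$ is linear on every isotropic subspace;
\item[(iii)] if a Hermitian Pauli with label $u$ fixes $v\in\Lambda$, then $\gamma(u)\bar v=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Pauli $g$, let $\Gamma_g=(\I-g)/\varpi$. Suppose that $P$ is Hermitian and $\ks$ is one of the generators of $\Lambda$. Then $\Gamma_P\ks$ is zero, or $(1-i)\ks$, or another generator by \eqref{eq:split}. So $\Gamma_P$ preserves $\Lambda$. Since
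\[
\Gamma_{i\I}=-i\I,\qquad\Gamma_{gh}=\Gamma_g+g\Gamma_h,
\]
every $\Gamma_g$ preserves $\Lambda$ and induces an operator $\gamma_g$ on $M$. It follows that $g=\I-\varpi\Gamma_g$ preserves $\Lambda$ and induces the identity on $M$. Hence $\gamma_{gh}=\gamma_g+\gamma_h$ and $\gamma_{i\I}=\I$.

For Hermitian $P$ we have $\Gamma_P^2=(1-i)\Gamma_P$, so $\gamma_P^2=0$. The commutator of $\Gamma_g$ and $\Gamma_h$ is $(gh-hg)/(2i)$. This is zero if $g$ and $h$ commute, and $-igh$ otherwise. Thus $\gamma_g\gamma_h+\gamma_h\gamma_g$ is $0$ or $\I$ respectively.

Choose Hermitian Paulis $P_1,\ldots,P_{2n}$ whose labels are the standard basis vectors $e_j$. For $u\in V$, define
\[
Q(u)=\sum_{j<l}u_ju_l[e_j,e_l],\qquad\gamma(u)=\sum_ju_j\gamma_{P_j}+\sqrt{Q(u)}\,\I.
\]
Square roots in $\F$ are unique and additive. The relations above give $(\sum_ju_j\gamma_{P_j})^2=Q(u)\I$, and (i) follows because the characteristic is two. Part (ii) follows from $Q(u+y)=Q(u)+Q(y)+[u,y]$ and $Q(tu)=t^2Q(u)$.

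Finally, a Hermitian Pauli with label $u$ has the form $P=i^a\prod_jP_j^{u_j}$. So $\gamma_P=\sum_ju_j\gamma_{P_j}+a\I$. Squaring shows that $a^2=Q(u)$ in $\F$, and hence $\gamma_P=\gamma(u)$. If $Pv=v$ then $\Gamma_Pv=0$, which gives (iii).
\end{proof}

For an isotropic subspace $N$ and a vector $u\in V$, define
\[
M(N)=\{w\in M:\gamma(y)w=0\text{ for all }y\in N\},\qquad N^u=\F u+(N\cap u^\perp).
\]
The space $M(N)$ plays the role of a code, and the isotropic subspace $N^u$ plays the role of its stabiliser group after a measurement. We record three facts.
\begin{enumerate}
\item[(F1)] $\gamma(u)M(N)\subseteq M(N^u)$. Indeed, $\gamma(u)^2=0$, the operator $\gamma(u)$ commutes with $\gamma(y)$ for $y\in N\cap u^\perp$, and $\gamma$ is linear on $N^u$.
\item[(F2)] If $u\notin N^\perp$, then $\mu(N^u)=\mu(N)$ and $\gamma(u)$ is injective on $M(N)$. For the latter, choose $y\in N$ with $[y,u]=1$, so that $\gamma(y)\gamma(u)w=w$ for $w\in M(N)$. If $u\in N^\perp\setminus N$, then $\mu(N^u)=\mu(N)-1$. If $u\in N$, then $N^u=N$.
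\item[(F3)] If $K\subseteq N^\perp$ is isotropic, then $\dim K-\dim(K\cap N)\leq\mu(N)$, because $K+N$ is isotropic.
\end{enumerate}

The central step is a sufficient condition for independence in $M$, in the style of Hall's marriage condition.

\begin{lemma}\label{lem:hall}
Let $N_0,\ldots,N_p\subseteq V$ be isotropic, and write $K_J=N_0\cap\bigcap_{a\in J}N_a$. Suppose that every nonempty $J\subseteq\{1,\ldots,p\}$ satisfies
\begin{equation}\label{eq:hall}
\dim N_0-\dim K_J\geq\sum_{a\in J}\mu(N_a)+2|J|-1.
\end{equation}
Then $M(N_0)\cap\big(M(N_1)+\cdots+M(N_p)\big)=\{0\}$.
\end{lemma}

\begin{proof}
We use induction on $p$, the case $p=0$ being trivial. Relabel so that $\dim(N_0+N_a)$ is largest when $a=p$. By (F3) and \eqref{eq:hall} for $J=\{p\}$, we have $N_p\not\subseteq N_0^\perp$. Consider the finitely many subspaces
\[
N_0^\perp,\qquad K_J^\perp,\qquad N_0+N_a.
\]
As $\F$ is infinite, we can choose $u\in N_p$ that lies in one of these subspaces only if all of $N_p$ does. In particular, $u\notin N_0^\perp$.

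It suffices to show that $N_0^u,\ldots,N_{p-1}^u$ again satisfy \eqref{eq:hall}. Indeed, suppose that $w_0=w_1+\cdots+w_p$ with $w_a\in M(N_a)$. Applying $\gamma(u)$ removes $w_p$. Then (F1) and the inductive hypothesis give $\gamma(u)w_0=0$, and (F2) gives $w_0=0$.

For $1\leq a<p$, let
\[
K_a=N_0\cap N_a,\qquad H_a=N_0\cap(N_a+\F u).
\]
Then $K_a$ has codimension at most one in $H_a$. Call $a$ \emph{active} if $H_a\neq K_a$. For an active index, $u\notin N_a$ and $u\in N_0+N_a$. The choice of $u$ then gives $N_p\subseteq N_0+N_a$, and the choice of $p$ gives $N_0+N_a=N_0+N_p$. Therefore
\begin{equation}\label{eq:R}
N_0\cap N_a^\perp=N_0\cap(N_0+N_p)^\perp=:R\qquad\text{for every active }a.
\end{equation}

Fix a nonempty $J\subseteq\{1,\ldots,p-1\}$. Put $K'=N_0^u\cap\bigcap_{a\in J}N_a^u$ and $H=\bigcap_{a\in J}H_a$. Each element of $K'$ has the form $tu+y$ with $y\in N_0\cap u^\perp$, and then $y\in N_a+\F u$ for all $a\in J$. Hence
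\begin{equation}\label{eq:Kprime}
\dim K'\leq1+\dim(H\cap u^\perp).
\end{equation}
By (F2), $\dim N_0^u=\dim N_0$ and $\mu(N_a^u)\leq\mu(N_a)$. There are two cases.

\emph{Case 1: $K_J\not\subseteq u^\perp$.} For $a\in J$, the space $K_J$ is orthogonal to $N_0+N_a$. So $u\notin N_0+N_a$, and $a$ is not active. Thus $H=K_J$, and \eqref{eq:Kprime} gives $\dim K'\leq\dim K_J$. The inequality \eqref{eq:hall} for $J$ is preserved.

\emph{Case 2: $K_J\subseteq u^\perp$.} By the choice of $u$, we have $K_J\subseteq N_p^\perp$. So (F3) gives $\dim K_J\leq\dim K_{J\cup\{p\}}+\mu(N_p)$. Combining this with \eqref{eq:hall} for $J\cup\{p\}$, we obtain
\begin{equation}\label{eq:slack}
\dim N_0-\dim K_J\geq\sum_{a\in J}\mu(N_a)+2|J|+1.
\end{equation}
Let $J_1$ be the set of active $a\in J$ with $u\in N_a^\perp$, and let $J_2$ be the set of remaining active $a\in J$. By (F2), $\mu(N_a^u)=\mu(N_a)-1$ for $a\in J_1$.

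For $a\in J_2$ we have $(N_a+\F u)\cap N_a^\perp=N_a$, so \eqref{eq:R} gives $H_a\cap R=K_a$. The subspaces $H\cap K_a$ for $a\in J_2$ therefore all equal $H\cap R$. Together, the indices in $J_2$ impose at most one linear condition on $H$. Each index in $J_1$ imposes at most one more, and inactive indices impose none. Thus $\dim H\leq\dim K_J+|J_1|+1$. By \eqref{eq:Kprime} and \eqref{eq:slack},
\[
\dim N_0^u-\dim K'\geq\sum_{a\in J}\mu(N_a)-|J_1|+2|J|-1\geq\sum_{a\in J}\mu(N_a^u)+2|J|-1.\qedhere
\]
\end{proof}

Back in characteristic zero, this lets us merge codes at a constant cost per code.

\begin{lemma}\label{lem:merge}
Let $Y_0,\ldots,Y_p\subseteq\cS$ be nonempty, with $p\geq1$. Suppose that $v_0+\cdots+v_p=0$ is irreducible, where $v_a\in\cC(Y_a)$ has entries in $\Q(i)$. Then there is a set $I\subseteq\{0,\ldots,p\}$ with $|I|\geq2$ such that
\[
\nu\Big(\bigcup_{a\in I}Y_a\Big)-\sum_{a\in I}\nu(Y_a)\leq
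\begin{cases}2|I|-4&\text{if }I=\{0,\ldots,p\},\\3|I|-5&\text{otherwise.}\end{cases}
\]
\end{lemma}

\begin{proof}
Rescale the sum so that every $v_a$ lies in $\Lambda$ but not every $v_a$ lies in $\varpi\Lambda$. Relabel so that $\bar v_0\neq0$. Let $N_a$ be the $\F$-span of the labels of $G(Y_a)$. Then $\mu(N_a)=\nu(Y_a)$, and $\bar v_a\in M(N_a)$ by Lemma \ref{lem:gamma}.

Since $\bar v_0=\bar v_1+\cdots+\bar v_p$, Lemma \ref{lem:hall} shows that \eqref{eq:hall} fails for some nonempty $J$. With $I=J\cup\{0\}$, this says that
\[
n-\dim K_J\leq\sum_{a\in I}\nu(Y_a)+2|I|-4.
\]
Let $G$ be the group of those $P\in G(Y_0)$ such that, for each $a\in J$, either $P$ or $-P$ lies in $G(Y_a)$. Intersections of subspaces commute with extension of scalars, so $|G|=2^{\dim K_J}$. For each $a\in J$, the sign is a homomorphism $G\to\{\pm1\}$. The common kernel of these $|I|-1$ homomorphisms is $G(\bigcup_{a\in I}Y_a)$, and it has index at most $2^{|I|-1}$. This gives the bound $3|I|-5$.

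Now suppose that $I=\{0,\ldots,p\}$, and let $P\in G$. Applying $(\I+P)/2$ to the sum shows that the vectors $v_a$ with sign $+1$ add up to zero. They include $v_0$, so by irreducibility every sign is $+1$. The common kernel is then all of $G$, which gives the bound $2|I|-4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qubits}]
The projector onto a stabiliser state has entries in $\Q(i)$, so each $\ket{s_j}$ is proportional to a nonzero vector $w_j$ with entries in $\Q(i)$. The solutions $x$ of $\sum_jx_jw_j=0$ form a space defined over $\Q(i)$. By irreducibility, the vanishing of any given nonempty proper subsum defines a proper subspace of it, also defined over $\Q(i)$. As $\Q(i)$ is infinite, some solution over $\Q(i)$ avoids all of these subspaces. We may thus assume that each $c_j\ket{s_j}$ has entries in $\Q(i)$.

Start with the partition of $\{1,\ldots,k\}$ into singletons. Associate to each block its set of states and its partial sum. While at least two blocks remain, their partial sums form an irreducible vanishing sum, and we merge the blocks selected by Lemma \ref{lem:merge}. Suppose that the successive merges involve $q_1,\ldots,q_t\geq2$ blocks, so that $\sum_j(q_j-1)=k-1$.

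The sum of the nullities of the blocks is initially zero. If $t=1$, the final nullity is at most $2k-4$. If $t\geq2$, it is at most
\[
\sum_{j<t}(3q_j-5)+(2q_t-4)=3(k-1)-2(t-1)-(q_t+1)\leq3k-8.
\]

For the lower bound, consider the two-qubit stabiliser states $\ket a=\ket{++}$, $\ket b=CZ\ket{++}$ and $\ket c=\ket{11}$. They form a triple $\ket a=\ket b+\ket c$ (see \cite{hu}). With $r=k-2$, repeated substitution gives
\[
\ket a^{\otimes r}=\ket c^{\otimes r}+\sum_{j=1}^r\ket c^{\otimes(j-1)}\ket b\ket a^{\otimes(r-j)}.
\]
When expanded in the independent vectors $\{\ket b,\ket c\}^{\otimes r}$, the $r+1$ states on the right have disjoint supports. So they are linearly independent, and this dependency of $k$ states is minimal. Only the identity Pauli fixes both $\ket+^{\otimes2r}$ and $\ket1^{\otimes2r}$. The nullity is therefore $2r=2k-4$.
\end{proof}

\section{Applications}

\paragraph{Moving between short decompositions} A \emph{move} adds a multiple of a splitting triple to a decomposition. The search proposed in \cite{dys} proceeds by such moves, much like flip graph searches for matrix multiplication schemes \cite{kauers}. We show that this search can be confined to decompositions of polynomial length without losing any shorter decomposition.

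\begin{thm}\label{thm:moves}
Let $\beta$ and $\beta'$ be stabiliser decompositions of the same vector whose terms lie in a set $A$ of $k\geq2$ states. Then $\beta$ can be transformed into $\beta'$ by at most $kf(k)$ moves, in such a way that every intermediate decomposition has at most $k\big(2+\sqrt{8k\log(2k)}\big)$ terms.
\end{thm}

\begin{proof}
Take the tree of Section \ref{sec:main} for $A$. Call an edge from a measurement $Y$ to its child $Y_-$ \emph{negative}. Let $h(Y)$ be the largest number of negative edges on a path from $Y$ down to a leaf. We claim that any $\alpha\in\cL(Y)$ can be reduced to zero through dependencies with at most $|Y|+kh(Y)$ terms, using at most $k$ moves for each measurement in the subtree rooted at $Y$.

At a leaf, $\alpha=0$. At a separation, \eqref{eq:near} shows that the restriction of $\alpha$ to each $Y_a$ is itself a dependency. We reduce these restrictions one after another. While we work on $Y_a$, the others contribute at most $|Y|-|Y_a|$ terms, so the claim follows by induction.

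At a measurement of $P$, we use one move to split each term of $\alpha$ that is not an eigenvector of $P$. During this stage there are at most $2|Y|\leq|Y|+kh(Y)$ terms. The result is $\alpha_++\alpha_-$, where the terms of $\alpha_\pm$ lie in $Y_\pm$. By orthogonality, both $\alpha_+$ and $\alpha_-$ are dependencies. We first reduce $\alpha_-$, with at most
\[
|Y_+|+|Y_-|+k(h(Y)-1)\leq|Y|+kh(Y)
\]
terms present. We then reduce $\alpha_+$, with at most $|Y_+|+kh(Y)$ terms present. This proves the claim.

Suppose that a path from the root has $h$ negative edges. By \eqref{eq:drop}, they leave nodes with distinct positive nullities, and an edge leaving a node of nullity $m$ lowers the number of states by at least $m/(2d)$. Hence $h(h+1)/2\leq2dk$, and so $h(A)\leq2\sqrt{dk}\leq\sqrt{8k\log(2k)}$.

Apply the claim to $\alpha=\beta-\beta'$, and add $\beta'$ at every step. This adds at most $k$ terms. The bound on the number of moves holds because the tree has fewer than $f(k)$ internal nodes.
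\end{proof}

In particular, from any decomposition with $k$ terms, every decomposition of minimal length can be reached through decompositions with $O(k^{3/2}\sqrt{\log k})$ terms.

\paragraph{A lower bound on the number of triples} Linearly many triples do not always suffice, even if all linearly dependent triples are allowed.

\begin{cor}\label{cor:lower}
For every $r\geq1$, there is a minimal dependency with $k=2^r+3$ terms that is not a linear combination of fewer than $kr/12$ three-term dependencies.
\end{cor}

\begin{proof}
Let $q=2^r$, and identify $\Z_2^{2r}$ with the plane over the field of $q$ elements. The indicator functions of the $q+1$ lines through the origin add up to the indicator of the plane plus $q$ times the indicator of the origin. Each of these $k$ functions is proportional to a stabiliser state. The indicators of the lines and the origin are linearly independent, so this is a minimal dependency $\alpha$.

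The function $\rho(s,t)=\nu(\{\ks,\ket t\})$ is the logarithm of the index of $G(\{\ks,\ket t\})$ in $G(\{\ks\})$. It is a metric, since the index of an intersection of subgroups is at most the product of their indices. Any two terms of $\alpha$ have squared overlap $1/q$ or $1/q^2$, so by Lemma \ref{lem:overlap} they are at distance at least $r$. By Theorem \ref{thm:qubits}, two terms of a three-term dependency are at distance at most $2$.

Given an expression for $\alpha$ in triples, form a graph by joining two states whenever they occur in a common triple. The restriction of $\alpha$ to a connected component is a dependency. By minimality, all terms of $\alpha$ lie in one component. The open balls of radius $r/2$ around these terms are disjoint. Each contains at least $r/4$ vertices of a path from its centre to another term. So the graph has at least $kr/4$ vertices, and at least $kr/12$ triples were used.
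\end{proof}

\paragraph{Certifying the stabiliser rank} Lovitz and Petrov \cite{lovitzpetrov} derived a generalisation of Kruskal's uniqueness theorem from their splitting theorem. The same style of argument applies to Theorem \ref{thm:qubits}.

\begin{cor}\label{cor:unique}
Let $A\subseteq\cS$ satisfy $\nu(Y)\geq6|Y|-7$ for every $Y\subseteq A$ with $|Y|\geq2$. If all the coefficients $c_s$ are nonzero, then $\sum_{s\in A}c_s\ks$ has stabiliser rank $|A|$, and this is its only decomposition with at most $|A|$ terms.
\end{cor}

\begin{proof}
Subtract a second decomposition with at most $|A|$ terms, without combining equal states. Partition the resulting vanishing sum into irreducible ones. Suppose that a part contains $a$ terms from the first decomposition and $b$ from the second. If $a\geq2$ and $b\leq a$, then Theorem \ref{thm:qubits} bounds the nullity of those $a$ states by $6a-8$, contrary to the hypothesis. So every part has either $b>a$ or $a=b=1$. As the second decomposition is no longer than the first, every part has $a=b=1$. The two decompositions therefore coincide.
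\end{proof}

For example, take $k$ blocks of six qubits, and let $\ket{s_j}$ be $\ket+^{\otimes6}$ on the $j$-th block and $\ket0$ on every other qubit. Then $\nu(Y)=6|Y|$ whenever $|Y|\geq2$. Every combination of these states with nonzero coefficients thus has stabiliser rank exactly $k$ and a unique shortest decomposition.

\paragraph{The stabiliser extent} Let $\ket\psi$ be a unit vector in the span of a set $A$ of $k$ stabiliser states. By Theorem \ref{thm:main}, it has a unique expansion $\sum_{b\in B}c_b\ket b$, and
\[
\xi(\ket\psi)\leq\Big(\sum_{b\in B}|c_b|\Big)^2\leq|B|\sum_{b\in B}|c_b|^2\leq2f(k).
\]
A bound of this order is the main theorem of Sinha and Lovitz \cite{sinha}, and we do not claim it as new. Theorem \ref{thm:main} shows that it is achieved on the whole span of $A$ by one nearly orthonormal family of stabiliser states, which can be computed deterministically.

\paragraph{Further questions} The worst-case number of triples needed for a $k$-term dependency lies between the bound of order $k\log k$ in Corollary \ref{cor:lower} and the bound $2^{O(\sqrt{k\log k})}$ in Theorem \ref{thm:moves}. We do not know whether it is polynomial. We also do not know whether $2k-4$ is the exact bound in Theorem \ref{thm:qubits} when $k\geq5$. The excess in our proof comes entirely from matching signs in Lemma \ref{lem:merge}.

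\end{document}
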